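\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\large\bf CORRELATION FUNCTIONS AND THEIR CRITICAL LIMITS IN A COMPLEX
RANDOM MATRIX THEORY WITH EXTERNAL SOURCE}
\end{center}

\begin{abstract}
All $k$-point eigenvalue correlation functions of a complex Gaussian
$N\times N$ matrix with an arbitrary external source are expressed by an
integral whose dimension does not depend on $N$. For a normal source, their
large $N$ limits at a critical point are obtained as integrals of an infinite
product, even when the spectrum of the source reaches that point. These limits
are parametrized by a configuration of points in the plane and four numbers.
They include new local statistics with a continuously varying exponent.
\end{abstract}
\newpage

A deterministic matrix perturbed by complex Gaussian noise is a basic model of
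a non-Hermitian system with both structure and disorder. Without the
deterministic part, all the eigenvalue correlations were found by Ginibre [1].
With a source, the support of the eigenvalues can split or develop a hole, and
exact expressions are needed to see what happens near the transition.

Hikami and Pnini [2] wrote the density of states at finite $N$, for a diagonal
source, in terms of a double integral of a product over the eigenvalues of the
source. Other expressions for the density, some of them for non-normal sources,
are given in [3-5]. For higher correlations, the representation of Liu and
Zhang [6] has a dimension which grows with the rank of the source, and that of
Maltsev and Osman [7] contains integrals over spheres whose dimension grows
with $N$. A regularized generating function for the two-point function is used
in [8].

If the spectrum of the source stays away from the boundary of the support, a
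boundary point is either a sharp edge or a critical point, at which the large
$N$ density vanishes quadratically [9]. Liu and Zhang [10] computed the
correlations at a critical point, on the scale $N^{-1/4}$. Their source is
normal and has finitely many distinct eigenvalues, independent of $N$; a
bounded number of eigenvalues may sit exactly at the critical point.
Cipolloni, Erd\H{o}s and Ji [11] proved universality of these correlations for
non-Gaussian entries, and for normal sources whose spectrum keeps a fixed
distance from the critical point. They point out that the role of nearby
spectrum is delicate. When the spectrum of the source reaches the boundary, the
large $N$ density can have other exponents [9]. To our knowledge the local
statistics have not been determined in that situation.

This letter contains two results. The first is the formula (\ref{exact}), which
extends [2] from the density to all correlation functions, and from diagonal to
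arbitrary sources. The second is the limit (\ref{limit}) of this formula for
normal sources, with no assumption on the distance between their spectrum and
the critical point. The limit is governed by a single function $U(z)$. The
statistics of [10,11] are the cases in which $U$ is quadratic, apart from a
possible pole at the origin.

Let $M=A+\sqrt\tau\,G$, where $A$ is any $N\times N$ matrix and the entries of
$G$ are independent standard complex Gaussian variables,
\begin{equation}\label{model}
P_A(M)=(\pi\tau)^{-N^2}e^{-\tr (M-A)^\dag (M-A)/\tau}.
\end{equation}
The correlation functions of the eigenvalues $\lambda_i$ of $M$ are
\begin{equation}
\rho_k(z_1,\dots,z_k)=\Big\langle \sum_{i_1,\dots,i_k\ {\rm distinct}}\
\prod_{j=1}^k\delta^2(z_j-\lambda_{i_j})\Big\rangle .
\end{equation}
The density of [2] is $\rho_1/N$ at $\tau=1/N$.

We start from the partial Schur decomposition [12,7]. In an orthonormal basis
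whose first vector is an eigenvector with eigenvalue $z$, the matrix $M$ is
block triangular with diagonal blocks $z$ and $M'$. The Jacobian is
$|\det(M'-z)|^2$, when the direction of the eigenvector is integrated with the
invariant measure of total volume $\pi^{N-1}/(N-1)!$. We represent this
direction by a vector $v$ with $|v|^2=1/\tau$. For a matrix $B$ acting on an
$n$-dimensional space we put
\begin{equation}
\nu_B(dv)=\pi^{-n}e^{-|Bv|^2}\delta(|v|^2-1/\tau)\,d^{2n}v .
\end{equation}
After the rest of the first row is integrated out, the weight is
$(\pi\tau)^{-1}|\det(M'-z)|^2\nu_{A-z}(dv)\,d^2z$. The matrix $M'$ is
distributed by (\ref{model}), with the source compressed to the orthogonal
complement of $v$. Repeating this $k$ times gives the formula of [7],
\begin{equation}\label{schur}
\rho_k=\frac{|\Delta(z)|^2}{(\pi\tau)^{k}}\int\prod_{l=1}^k
\nu_{A_{l-1}-z_l}(dv_l)\,
\Big\langle\prod_{j=1}^k|\det(A_k-z_j+\sqrt\tau\,G)|^2\Big\rangle .
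\end{equation}
Here $\Delta$ is the Vandermonde determinant, $A_0=A$, and $A_l$ is the
compression of $A$ to the orthogonal complement of $v_1,\dots,v_l$.

The last average is dual to an integral over a complex $k\times k$ matrix $Y$
[13,10],
\begin{equation}\label{dual}
\Big\langle\prod_{j=1}^k|\det(X-z_j+\sqrt\tau\,G)|^2\Big\rangle
=(\pi\tau)^{-k^2}\int dY\,e^{-\tr YY^\dag/\tau}\det H(X),
\end{equation}
where, with $Z={\rm diag}(z_1,\dots,z_k)$,
\begin{equation}
H(X)=\begin{pmatrix}1\otimes X-Z\otimes1&Y\otimes1\\
-Y^\dag\otimes1&1\otimes X^\dag-Z^\dag\otimes1\end{pmatrix}.
\end{equation}
To see this, write the determinants and their conjugates as integrals over
Grassmann vectors $\xi_j$ and $\eta_j$. The average over $G$ gives
$\exp[-\tau\sum_{ij}(\bar\xi_i\eta_j)(\bar\eta_j\xi_i)]$, which is the Gaussian
average over $Y$ of
$\exp\sum_{ij}(Y_{ij}\bar\xi_i\eta_j-\bar Y_{ij}\bar\eta_j\xi_i)$.

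The integrals over $v_l$ are nested, and we next remove the nesting. Let
$V=(v_1,\dots,v_k)$. Let $T$ be a lower triangular $k\times k$ matrix with
diagonal $z_1,\dots,z_k$, and let $dT$ be the Lebesgue measure on its other
entries. We define
\begin{equation}\label{I}
I(T,Y)=\frac{e^{-\tr YY^\dag/\tau}}{\tau^{2k^2}}\int\frac{dV}{\pi^{Nk}}\,
\delta(V^\dag V-1/\tau)\,e^{-\sum_l|Av_l-\sum_iT_{li}v_i|^2}\det H(A_k),
\end{equation}
where $\delta(Q)=\prod_i\delta(Q_{ii})\prod_{i<j}\delta^2(Q_{ij})$. The
off-diagonal delta functions make the $v_l$ orthogonal and give a factor $\tau$
for each pair. For given $V$, each $T_{li}$ with $i<l$ appears in a Gaussian
factor with mean $\tau v_i^\dag Av_l$ and variance $\tau$, whose integral is
$\pi\tau$. The rest of the exponent is $-\sum_l|(A_{l-1}-z_l)v_l|^2$. Therefore
\begin{equation}\label{IT}
\int dT\,I(T,Y)=\tau^{-k(k+1)}\int\prod_{l=1}^k\nu_{A_{l-1}-z_l}(dv_l)\,
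e^{-\tr YY^\dag/\tau}\det H(A_k),
\end{equation}
and (\ref{schur}) becomes
\begin{equation}\label{rhoI}
\rho_k=\pi^{-k-k^2}|\Delta(z)|^2\int dT\,dY\,I(T,Y).
\end{equation}
This integral converges absolutely, since $V$ runs over a compact set and the
dependence on $T$ and $Y$ is Gaussian times a polynomial.

For almost all $Y$ the matrix $H(A)$ is invertible. Jacobi's identity for
complementary minors then gives
\begin{equation}
\det H(A_k)=\tau^{2k^2}\det H(A)\,
\det\big[(1_{2k}\otimes V)^\dag H(A)^{-1}(1_{2k}\otimes V)\big].
\end{equation}
We write the last determinant as an integral over a $2k\times k$ Grassmann
matrix $\Theta$ and its conjugate, normalized by
$\int d\Theta^\dag d\Theta\,
\exp\sum\Theta^\dag_{l\alpha}X_{\alpha l,\beta m}\Theta_{\beta m}=\det X$.
The delta function is written as an integral over a Hermitian $k\times k$
matrix $S$,
\begin{equation}
\delta(V^\dag V-1/\tau)=2^{-k}\pi^{-k^2}\int dS\,
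e^{\tr\Sigma^t(1/\tau-V^\dag V)},\qquad \Sigma=1+iS,
\end{equation}
with $dS=\prod_idS_{ii}\prod_{i<j}d^2S_{ij}$. The integral over $V$ is now
Gaussian. With
\begin{equation}
L(X)=(1\otimes X-T\otimes1)^\dag(1\otimes X-T\otimes1)+\Sigma\otimes1,
\end{equation}
and with $\Theta$ standing for $\Theta\otimes1$, it gives
\begin{equation}\label{IF}
I=2^{-k}\pi^{-k^2}\int dS\int d\Theta^\dag d\Theta\,F,\qquad
F=\frac{e^{(\tr\Sigma-\tr YY^\dag)/\tau}\,\det H(A)}
{\det[L(A)-\Theta^\dag H(A)^{-1}\Theta]}.
\end{equation}
We have $\|L^{-1}\|\le1$, and $|\det L|\ge c\,|\det\Sigma|^N$ with $c>0$
independent of $S$. In terms of the eigenvalues of $S$, the integral is thus
bounded by a multiple of $\int\Delta(s)^2\prod_j(1+s_j^2)^{-N/2}ds_j$. This is
finite for $N\ge2k$, which justifies the Fourier inversion. We arrive at the
first result: {\it for every matrix $A$, every $\tau>0$ and $N\ge 2k$,}
\begin{equation}\label{exact}
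\rho_k(z_1,\dots,z_k)=\frac{|\Delta(z)|^2}{2^k\pi^{k+2k^2}}
\int dT\,dY\int dS\int d\Theta^\dag d\Theta\;F .
\end{equation}
There are $4k^2-k$ real variables, whatever $N$ is, and no regularization has
to be removed.

Now let $A$ be normal, with eigenvalues $a_i$. Then $F$ is a product, as in [2],
\begin{equation}\label{prod}
F=e^{(\tr\Sigma-\tr YY^\dag)/\tau}\prod_{i=1}^N\sigma(a_i),\qquad
\sigma(a)=\frac{\det H(a)}{\det[L(a)-\Theta^\dag H(a)^{-1}\Theta]},
\end{equation}
where $H(a)$ and $L(a)$ have sizes $2k$ and $k$. The matrix $(M-z_0)/\ell$ is
again of the form (\ref{model}), with $a_i$ replaced by $(a_i-z_0)/\ell$ and
$\tau$ by $\tau/\ell^2$. A scaling limit is therefore just a sequence of sources
and variances, and we let both depend on $N$ in an arbitrary way. We consider
the potential
\begin{equation}
U_N(z)=\sum_{i=1}^N\frac1{|a_i-z|^2}-\frac1\tau ,
\end{equation}
whose zero set gives the boundary of the support in the large $N$ theory [9].

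We first find the possible limits of $U_N$. Fix a continuous radial function
$\chi$, with values in $[0,1]$, which vanishes near $0$ and equals $1$ for
$|a|\ge1$. We say that the source converges if two conditions hold. First,
$\sum_i\delta_{a_i}$ converges vaguely to the counting measure of a locally
finite configuration $\{\zeta_i\}$, which may be empty or have multiple points.
Second, the following limits exist and are finite:
\begin{equation}\label{data}
\begin{aligned}
&\sum_i\frac{\chi(a_i)}{|a_i|^2}-\frac1\tau\to b,&\qquad
&\sum_i\frac{\chi(a_i)}{|a_i|^4}\to\gamma+\sum_i\frac{\chi(\zeta_i)}{|\zeta_i|^4},\\
&\sum_i\frac{\chi(a_i)}{a_i^2\bar a_i}\to\kappa,&
&\sum_i\frac{\chi(a_i)}{a_i^3\bar a_i}\to\alpha+
\sum_i\frac{\chi(\zeta_i)}{\zeta_i^3\bar\zeta_i}.
\end{aligned}
\end{equation}
The numbers $\gamma$ and $\alpha$ come from the points which escape to infinity,
so that $|\alpha|\le\gamma$. This description by points and a Gaussian part is
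modelled on that of Olshanski and Vershik for Hermitian matrices [14].

Let $\psi(a)$ be continuous at each $\zeta_i$, and suppose that for large $a$
\begin{equation}\label{psi}
\psi(a)=\sum_{m,n\ge1,\ m+n\le4}\psi_{mn}\,a^{-m}\bar a^{-n}+O(|a|^{-5}).
\end{equation}
If the source converges, then
\begin{equation}\label{Lambda}
\begin{aligned}
\sum_i\psi(a_i)-\frac{\psi_{11}}\tau\ \to\ \Lambda[\psi]
&\equiv b\psi_{11}+\kappa\psi_{21}+\bar\kappa\psi_{12}
+\alpha\psi_{31}+\bar\alpha\psi_{13}+\gamma\psi_{22}\\
&\quad+\sum_i\Big\{\psi(\zeta_i)-\chi(\zeta_i)\Big(\frac{\psi_{11}}{|\zeta_i|^2}
+\frac{\psi_{21}}{\zeta_i^2\bar\zeta_i}
+\frac{\psi_{12}}{\zeta_i\bar\zeta_i^2}\Big)\Big\}.
\end{aligned}
\end{equation}
Indeed, $\chi$ times the six terms of (\ref{psi}) is summed by (\ref{data}). In
the sum of the remainder, the points with $|a_i|>R$ contribute $O(1/R)$
uniformly in $N$, and the other points converge. Taking $\psi=|a-z|^{-2}$, we see
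that $U_N$ converges, locally uniformly away from the $\zeta_i$, to
\begin{equation}\label{U}
\begin{aligned}
U(z)&=b+2{\rm Re}(\kappa z+\alpha z^2)+\gamma|z|^2\\
&\quad+\sum_i\Big\{\frac1{|\zeta_i-z|^2}-\chi(\zeta_i)\Big(\frac1{|\zeta_i|^2}
+2{\rm Re}\frac z{\zeta_i^2\bar\zeta_i}\Big)\Big\}.
\end{aligned}
\end{equation}
The function $U$ determines its poles $\zeta_i$ with their multiplicities, and
then $b,\kappa,\alpha,\gamma$. Hence it determines $\Lambda$.

There are no other finite limits. Suppose that $U_N$ is uniformly bounded on
some disk. We integrate $\partial_z\partial_{\bar z}U_N=\sum_i|a_i-z|^{-4}$
against a smooth bump function in this disk, and find that
$\sum_i(1+|a_i|)^{-4}$ is bounded. This bounds the number of points in any
compact set, and the two sums on the right of (\ref{data}). It also shows that
$U_N-b_N-2{\rm Re}(\kappa_Nz)$ is bounded on a smaller disk, where $b_N$ and
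$\kappa_N$ are the two expressions on the left of (\ref{data}). So $b_N$ and
$\kappa_N$ are bounded too, and the source converges along a subsequence. Since
$U$ is real analytic away from its poles, the source converges if and only if
$U_N$ converges uniformly on some disk.

We call $U$ non-degenerate if
\begin{equation}\label{nondeg}
\gamma>0\qquad{\rm or}\qquad\sum_i(1+|\zeta_i|^2)^{-1}=\infty .
\end{equation}
In this case $\tau\to0$. Every non-degenerate $U$ of the form (\ref{U}), with
$\sum_i(1+|\zeta_i|)^{-4}<\infty$ and $|\alpha|\le\gamma$, does occur. To obtain
it, take the $\zeta_i$ which lie in a large disk. Add points at
$\pm Re^{i\phi}$ and $\pm iRe^{i\phi}$, with $R$ large and multiplicities of
order $R^4$, to produce $\gamma$ and $\alpha$. Add a multiple point much farther
away, to adjust $\kappa$ with a negligible effect on the fourth order sums.
Finally choose $\tau$ to adjust $b$.

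The function $\log\sigma(a)$ is of the type (\ref{psi}), for any $Y$ such that
all $H(\zeta_i)$ are invertible. To check this, put $w=1/a$. Then
\begin{equation}
\sigma=\frac{\det\begin{pmatrix}1-wZ&wY\\-\bar wY^\dag&1-\bar wZ^\dag\end{pmatrix}}
{\det[(1-\bar wT^\dag)(1-wT)+w\bar w(\Sigma-\Theta^\dag H^{-1}\Theta)]} .
\end{equation}
This is analytic near $0$ in the independent variables $w$ and $\bar w$, and
$H^{-1}$ vanishes at $w=\bar w=0$. Since $\det(1-wT)=\det(1-wZ)$, it equals $1$
when either variable is zero. So $\log\sigma$ is divisible by $w\bar w$, and the
coefficient of $w\bar w$ is $\tr YY^\dag-\tr\Sigma$. This matches the exponential
factor in (\ref{prod}), and (\ref{Lambda}) gives
$F\to\exp\Lambda[\log\sigma]$. The limit is a Weierstrass product over the poles
of $U$, which does not depend on the branch of the logarithm.

This leads to the second result. {\it Let the sources be normal, and let $U_N$
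converge uniformly on some disk. Then the limit has the form {\rm(\ref{U})}. If
it is non-degenerate, then for every $k$, uniformly on compact subsets of
$\mathbb C^k$,}
\begin{equation}\label{limit}
\rho_k\ \to\ \rho_k^U=\frac{|\Delta(z)|^2}{2^k\pi^{k+2k^2}}
\int dT\,dY\int dS\int d\Theta^\dag d\Theta\;e^{\Lambda[\log\sigma]} .
\end{equation}
It remains to justify the exchange of the limit with the integrals over $S$, $Y$
and $T$, and we treat them in this order. The $z_j$ lie in a fixed closed disk.
We allow them to depend on $N$ and converge, which gives the uniformity. The
positive constants $C,c$ do not depend on $N$, which is taken large.

Consider the integral over $S$. We fix $T$, and a $Y$ for which all $H(\zeta_i)$
are invertible; this excludes only a null set of $Y$. The Hermitian part $L_0(a)$
of $L(a)$ does not depend on $S$, and lies between $c(1+|a|^2)$ and $C(1+|a|^2)$.
Hence $\|L(a)^{-1}\|\le C/(1+|a|^2)$ for all $S$. The dependence of $F$ on
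$\Theta$ is through the factor
\begin{equation}\label{theta}
\exp\sum_i\sum_{m\ge1}\frac1m\,
\tr\big[L(a_i)^{-1}\Theta^\dag H(a_i)^{-1}\Theta\big]^m ,
\end{equation}
whose expansion terminates. For large $a$ the terms with $m\ge2$ are
$O(|a|^{-6})$. For $m=1$ we use
\begin{equation*}
L^{-1}=|a|^{-2}+O\big((|a|+\|S\|)|a|^{-4}\big),\qquad
H^{-1}={\rm diag}(a^{-1},\bar a^{-1})+O(|a|^{-2}).
\end{equation*}
This term is then a fixed combination of $a^{-2}\bar a^{-1}$ and
$a^{-1}\bar a^{-2}$, up to $O((1+\|S\|)|a|^{-4})$. By (\ref{data}), the
coefficients of (\ref{theta}) are bounded by $C(1+\|S\|)^C$.

The other factor of $F$ is bounded at $S=0$, because it converges there. For
general $S$ its modulus is multiplied by
\begin{equation}\label{decay}
\prod_i\Big|\frac{\det L_0(a_i)}{\det L(a_i)}\Big|
\le\prod_i\Big(1+\frac{c\|S\|^2}{(1+|a_i|^2)^2}\Big)^{-1/2},
\end{equation}
since $L_0^{-1/2}SL_0^{-1/2}$ has an eigenvalue of modulus at least
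$\|S\|/\|L_0\|$. The polynomial $\prod_i(1+x(1+|a_i|^2)^{-2})$ has non-negative
coefficients. By (\ref{Lambda}) and Newton's identities, they converge to the
Taylor coefficients of $e^{\gamma x}\prod_i(1+x(1+|\zeta_i|^2)^{-2})$, which are
all positive by (\ref{nondeg}). So (\ref{decay}) is at most $C_m(1+\|S\|)^{-m}$
for any fixed $m$ and large $N$. By dominated convergence, $I(T,Y)$ tends to
(\ref{IF}) with $F$ replaced by $e^{\Lambda[\log\sigma]}$. When $Y=\sqrt u$ is a
positive multiple of the identity, $\|H(a)^{-1}\|\le C/(1+|a|)$ for all $a$. The
same estimates then show that $I(T,\sqrt u)$ is bounded uniformly in $N$ on
bounded sets of $T$.

For the integral over $Y$ we return to (\ref{I}). For $B=A_l-z$, with
$0\le l\le k$, we define
\begin{equation}\label{pdef}
p_B(s)=e^{-s/\tau}\det(s+B^\dag B),\qquad
K=\begin{pmatrix}B&\sqrt u\\-\sqrt u&B^\dag\end{pmatrix},\qquad
K^{-1}=\begin{pmatrix}g&-\sqrt u\,h\\\sqrt u\,\tilde h&g^\dag\end{pmatrix},
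\end{equation}
where $h=(u+B^\dag B)^{-1}$, $\tilde h=(u+BB^\dag)^{-1}$ and $g=hB^\dag$. These
three matrices are extended by zero to $\mathbb C^N$. We have
$\|K^{-1}\|\le u^{-1/2}$. Going from $l-1$ to $l$ compresses $K$ by two
dimensions, and so changes $K^{-1}$ by a matrix of rank at most $2$.

For $l=0$, the quantity $\tr h-1/\tau$ converges by (\ref{Lambda}) to
\begin{equation*}
\Lambda\Big[\frac1{1+|a-z|^2}\Big]-(u-1)\Big(\gamma+
\sum_i\frac1{(1+|\zeta_i-z|^2)(u+|\zeta_i-z|^2)}\Big).
\end{equation*}
By (\ref{nondeg}) this tends to $-\infty$ as $u\to\infty$, uniformly on our disk.
We fix $u\ge1$ so that it is below $-2k-3$. Then, for all $l$ and all choices of
the vectors $v_j$,
\begin{equation}\label{apriori}
-C\le\tr h-1/\tau\le-2,\qquad \tr h^2+\tr\tilde h^2\le C,\qquad|\tr hg'|\le C .
\end{equation}
Here and below a prime refers to any other pair $(l',z')$. For $l=l'=0$ these
bounds follow from (\ref{Lambda}). In general the matrices differ from those at
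$l=0$ by terms of bounded rank and norm, and $\tr h$ changes by at most $2k/u$.

The function $\log p_B(s)$ is concave, and its slope at $u$ is $\tr h-1/\tau$.
Hence $p_B(s)\le Ce^{-2s}p_B(u)$ for $s\ge0$. The determinant of the positive
semidefinite matrix $H(A_k)H(A_k)^\dag$ is at most the product of the
determinants of its $2k$ diagonal blocks, by Fischer's inequality. This gives
\begin{equation*}
\begin{aligned}
e^{-\tr YY^\dag/\tau}|\det H(A_k)|
&\le\prod_j\big[p_{A_k-z_j}((YY^\dag)_{jj})\,
p_{A_k-z_j}((Y^\dag Y)_{jj})\big]^{1/2}\\
&\le Ce^{-2\tr YY^\dag}\prod_jp_{A_k-z_j}(u).
\end{aligned}
\end{equation*}
The last product is the value of $e^{-\tr YY^\dag/\tau}\det H(A_k)$ at
$Y=\sqrt u$. Therefore
\begin{equation}\label{Ybound}
|I(T,Y)|\le Ce^{-2\tr YY^\dag}I(T,\sqrt u).
\end{equation}

For the integral over $T$ we shall prove that
\begin{equation}\label{Tbound}
\int dT\,(1+\|T\|^2)\,I(T,\sqrt u)\le C .
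\end{equation}
We integrate the vectors $v_l$ one at a time, as is done for the bulk in [7]. Put
\begin{equation}
\mu_l=p_{A_{l-1}-z_l}(u)\,\nu_{A_{l-1}-z_l},\qquad
r_l(z)=\frac{p_{A_l-z}(u)}{\tau^2p_{A_{l-1}-z}(u)} .
\end{equation}
The measure $\mu_l$ is $\delta(|v|^2-1/\tau)$ times the Gaussian probability
measure whose covariance is the matrix $h$ of $A_{l-1}-z_l$. By Jacobi's identity,
\begin{equation}\label{r}
r_l(z)=|v_l^\dag gv_l|^2+u\,(v_l^\dag hv_l)(v_l^\dag\tilde hv_l),
\end{equation}
with the matrices of $A_{l-1}-z$. By telescoping, (\ref{IT}) becomes
\begin{equation}\label{chain}
\int dT\,I(T,\sqrt u)=\int\prod_{l=1}^k\mu_l(dv_l)\prod_{j\le l}r_l(z_j).
\end{equation}

We need moment bounds for $\mu_l$ which hold for all values of
$v_1,\dots,v_{l-1}$. Let $h$ be the covariance in $\mu_l$, and let $J$ be a
matrix such that $\hat J=h^{1/2}Jh^{1/2}$ has Hilbert--Schmidt norm at most $1$.
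We claim that
\begin{equation}\label{mom}
\int|v^\dag Jv-\tr hJ|^m\,\mu_l(dv)\le C_m,\qquad m=0,1,2,\dots
\end{equation}
It is enough to take $J$ Hermitian, and to bound the integral of
$\exp[\epsilon(v^\dag Jv-\tr hJ)]$ for a small fixed $\epsilon$ of either sign.
This exponential changes the covariance to
$h_\epsilon=h^{1/2}(1-\epsilon\hat J)^{-1}h^{1/2}$, and produces the bounded factor
$e^{-\epsilon\,\tr\hat J}/\det(1-\epsilon\hat J)$. We have
$|\tr h_\epsilon-\tr h|\le2|\epsilon|(\tr h^2)^{1/2}\le1$. By (\ref{apriori}), what
remains is the probability density $q$ of $|v|^2$ at the point $1/\tau$, which
exceeds the mean $\tr h_\epsilon$ by at least $1$. Now $|v|^2$ is a sum of
independent exponential variables, so $q$ is log-concave. A log-concave density
on the line takes at its mean a value at least $e^{-1}\sup q$ [15]. Hence
$q\ge q(1/\tau)/e$ on an interval of length at least $1$, and so
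$q(1/\tau)\le e$. This proves (\ref{mom}).

There are two consequences. First, the Hilbert--Schmidt norm of $\hat J$ is at
most $\|J\|(\tr h^2)^{1/2}$. By (\ref{apriori}), all moments of $v_l^\dag g'v_l$,
$v_l^\dag h'v_l$ and $v_l^\dag\tilde h'v_l$ are therefore bounded, for $l'<l$. The
same then holds for $r_l(z)$, so (\ref{chain}) is bounded. Second, taking $J$
proportional to $yy^\dag$, we have for any vector $y$
\begin{equation}\label{lin}
\int|y^\dag v|^{2m}\mu_l(dv)\le C_m(y^\dag hy)^m .
\end{equation}

For given $V$, the mean of $|T_{li}|^2$ is $\tau+|\tau v_i^\dag Av_l|^2$. So we have
to bound (\ref{chain}) with the factor $|\tau v_i^\dag Av_l|^2$ inserted, for $i<l$.
The integrations over $v_k,\dots,v_{l+1}$ give a bounded factor. By (\ref{lin})
and the Cauchy--Schwarz inequality, the integration over $v_l$ gives at most
$C\tau^2v_i^\dag AhA^\dag v_i$, where $h$ belongs to $A_{l-1}-z_l$. Let
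$V'=(v_1,\dots,v_{l-1})$, and let
\begin{equation*}
Q=(1_2\otimes V')^\dag K^{-1}(1_2\otimes V'),
\end{equation*}
with the matrix $K$ of $A-z_l$. The columns of $\sqrt\tau\,V'$ are orthonormal, so
$(\tau Q)^{-1}$ is a Schur complement in $K$. By (\ref{pdef}), its upper right
block is $\sqrt u\,(1+\tau V'^\dag AhA^\dag V')$. It follows that
\begin{equation}\label{Q}
\tau^2v_i^\dag AhA^\dag v_i\le\|Q^{-1}\|\le\frac{\|Q\|^{2l-3}}{\det Q},\qquad
\det Q=\prod_{m<l}r_m(z_l),
\end{equation}
where the last equality is again Jacobi's identity.

The denominator is cancelled by the weight in (\ref{chain}). Indeed
$\partial_z\log p_{A_m-z}(u)=-\tr g$. So $\partial_z\log r_m$ is the trace of a
matrix of rank at most $2$ and bounded norm, and $r_m(z_l)\ge c\,r_m(z_m)$. The
factors $r_m(z_m)$ with $m<l$ are all present in (\ref{chain}).

The numerator has bounded moments. The entries of $Q$ are, up to sign,
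$v_m^\dag Xv_n$, where $X$ is one of the blocks $g$, $g^\dag$, $\sqrt u\,h'$ of
$K^{-1}$. Here $h'$ belongs to $A-z_l$, and equals $\tilde h'$ because $A$ is
normal. The case $m=n$ has been treated above. For $m\ne n$ we integrate the later
vector by (\ref{lin}), and use $h\le1$ and $X^\dag X=XX^\dag\le h'$. This leaves the
moments of $v^\dag h'v$ for the earlier vector, which are bounded. H\"older's
inequality now gives (\ref{Tbound}).

On the set $\|T\|\le R$, the bound (\ref{Ybound}) and the local bound on
$I(T,\sqrt u)$ allow dominated convergence in (\ref{rhoI}). By (\ref{Ybound}) and
(\ref{Tbound}), the region $\|T\|>R$ contributes $O(R^{-2})$ uniformly in $N$. By
Fatou's lemma the same is true for the limit. This completes the proof of
(\ref{limit}).

For $k=1$ the Grassmann integral is a Wick contraction of (\ref{r}), and the result
can be written out. Put $x=|Y|^2$, $s=\Sigma$ and $p=p_{A-z}$, and indicate the
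value of $u$ by a subscript. For an arbitrary source,
\begin{equation}\label{one}
\rho_1(z)=\frac1\pi\int_0^\infty dx\int_{1-i\infty}^{1+i\infty}\frac{ds}{2\pi i}\,
\frac{p(x)}{p(s)}\,W ,
\end{equation}
\begin{equation*}
W=\tr(h_sg_x)\,\tr(h_sg_x^\dag)+\tr(h_sg_xh_sg_x^\dag)
+x\,\tr(h_sh_x)\,\tr(h_s\tilde h_x)+x\,\tr(h_sh_xh_s\tilde h_x).
\end{equation*}
For a normal source, with $y_i=|a_i-z|^2$, we have $W=P\tilde P+xD^2+E$, where
\begin{equation}\label{PDE}
(P,\tilde P,D,E)=\sum_i\frac{\big(\bar a_i-\bar z,\ a_i-z,\ 1,\ (s+y_i)^{-1}\big)}
{(s+y_i)(x+y_i)} .
\end{equation}
This is another form of the density of [2]. For $A=0$ and $\tau=1$ it gives
$W=N(N+1)(s+|z|^2)^{-2}(x+|z|^2)^{-1}$. Then (\ref{one}) becomes
$\pi^{-1}e^{-|z|^2}\sum_{n<N}|z|^{2n}/n!$, which is Ginibre's density. The limit
$\rho_1^U$ is obtained by replacing each sum in (\ref{PDE}) by $\Lambda$, and
$p(x)/p(s)$ by $\exp\Lambda[\log\frac{x+|a-z|^2}{s+|a-z|^2}]$.

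The density $\rho_1^U$ is strictly positive, so the limit is never trivial. Indeed
$P\tilde P+E$ is the Wick average of $|v^\dag g_xv|^2$ plus a positive combination of
the $(s+y_i)^{-2}$. Since $1/p(s)$ and $(s+y_i)^{-2}$ are Laplace transforms of
non-negative functions, these terms give a non-negative contribution. The limit of
$p(1)/p(s)$ is the Laplace transform, in $s-1$, of a sum of independent variables: a
constant, a Gaussian of variance $\gamma$, and centered exponentials with standard
deviations $(1+|\zeta_i-z|^2)^{-1}$. By (\ref{nondeg}) this sum is supported on the
whole line, so its log-concave density is positive. The limit of $D^2$ is the Laplace
transform of a non-zero positive measure. The term $xD^2$ therefore gives a positive
contribution.

If $U$ has no poles, the integral over $s$ is Gaussian, and
\begin{equation}
\rho_1^U(z)=\frac1{\pi\sqrt{2\pi\gamma}}\int_0^\infty
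\big(|\partial_zU|^2+\gamma^2x\big)\,e^{-(\gamma x-U)^2/2\gamma}\,dx .
\end{equation}
For $\gamma=1$ and $\kappa=0$ this agrees with the one-point function of [10]. To
compare with [11], put the critical point at the origin and take
$\ell=(\sum_i|a_i|^{-4})^{-1/4}$. The limit has no poles exactly when
\begin{equation}
\max_i|a_i|^{-4}\Big/\sum_i|a_i|^{-4}\to0 .
\end{equation}
For Gaussian entries, this condition replaces the bounds on $\|A\|$ and $\|A^{-1}\|$
assumed in [11]. No rate of convergence is needed in (\ref{data}), and the case
$|\alpha|=\gamma$, which is excluded in the theorem of [11], is included.

The poles do affect the statistics. Take
$U=\sum_{i=1}^n|\zeta_i-z|^{-2}-1/\tau_0+\gamma|z|^2$ with $n\ge2$ and $\tau_0>0$, and
let $\gamma\to0$. By dominated convergence in $x$ and $s$, the density $\rho_1^U$ tends
to (\ref{one}) for the $n\times n$ source with eigenvalues $\zeta_i$ and variance
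$\tau_0$. That density determines the $\zeta_i$, since its holomorphic moments are
$\sum_i\zeta_i^m$. Thus the finite-size densities of [2], for all these $n$, lie in the
closure of the family of critical limits.

Infinitely many poles appear when the spectrum of the source reaches the boundary. Let
the $a_i$ be independent with a bounded density $f$, and let $\tau=t/N$. Suppose that
\begin{equation*}
f(z_0+a)=|a|^\beta\big(\varphi(\arg a)+o(1)\big)\qquad(a\to0),
\end{equation*}
where $\varphi$ is continuous and not identically zero. We assume either that
$0<\beta<1$, or that $0<\beta<2$ and $f(z_0+a)$ is even in $a$. We choose
\begin{equation}\label{ell}
\ell=N^{-1/(\beta+2)},\qquad\frac1t=\frac1{t_c}-b_0\ell^\beta,\qquad
\frac1{t_c}=\int\frac{f(z_0+a)}{|a|^2}\,d^2a .
\end{equation}
After rescaling by $\ell$, the source has intensity
$\ell^{-\beta}f(z_0+\ell a)\le C|a|^\beta$. It converges in law to the Poisson process
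$\{\zeta_i\}$ with intensity $|a|^\beta\varphi(\arg a)$. The rescaled $1/\tau$ is the
mean of $\sum_i|a_i|^{-2}$ minus $b_0$.

Consider the contribution to (\ref{data}) of the points with $|a_i|>R$. For the second
order sum its variance is $O(R^{\beta-2})$. For the fourth order sums its mean modulus
is $O(R^{\beta-2})$. For the third order sum its mean modulus is $O(R^{\beta-1})$ if
$\beta<1$, while for even $f$ its mean vanishes and its variance is $O(R^{\beta-4})$.
Hence (\ref{data}) holds jointly in law, with $\gamma=\alpha=0$, and
\begin{equation}\label{poisson}
U(z)=b_0+\lim_{R\to\infty}\Big[\sum_{|\zeta_i|<R}\frac1{|\zeta_i-z|^2}
-\int_{|a|<R}|a|^{\beta-2}\varphi(\arg a)\,d^2a\Big].
\end{equation}
The second condition in (\ref{nondeg}) holds almost surely. By Skorokhod's
representation and (\ref{limit}), the correlation functions of $(M-z_0)/\ell$ for a
given source converge in law to $\rho_k^U$, with the random potential (\ref{poisson}).
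The eigenvalue spacing (\ref{ell}) takes every power of $N$ strictly between the scale
$N^{-1/2}$ of a sharp edge and the scale $N^{-1/4}$ of [10,11].

Two examples on the unit disk are $f=(\beta+1)(1-|a|^2)^\beta/\pi$ with $0<\beta<1$, at
$z_0=1$ and $t_c=\beta/(\beta+1)$, and $f=(\beta+2)|a|^\beta/2\pi$ with $0<\beta<2$, at
$z_0=0$ and $t_c=\beta/(\beta+2)$.

The formula (\ref{exact}) holds for every source, but the limit (\ref{limit}) has been
proved only for normal sources and Gaussian entries. It makes no statement about
degenerate or divergent potentials, which include the bulk and the sharp edge. We have
also left open whether two different potentials can give the same correlation functions.

\end{document}
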